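\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ptl}{\partial}
\newcommand{\om}{\omega}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}

\begin{document}

\title[Integrability and dispersion laws]{Integrability and dispersion laws of scalar differential-difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We prove that a scalar differential-difference equation of arbitrary order, considered near a regular equilibrium, has an infinite commutative hierarchy of symmetries as soon as it has one nontrivial symmetry fixing the equilibrium. We classify the dispersion laws of these hierarchies. Apart from three elementary types, they are determined by a root system $A_{r+s-1}$, with $r$ and $s$ coprime, a stretching factor and one continuous parameter. For Hamiltonian equations we deduce that one additional integral of motion implies infinitely many in involution.

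\section{Introduction}

The Volterra chain $\frac{du}{dt}=u(u_1-u_{-1})$ is the first member of an infinite hierarchy of commuting flows. De Sole, Kac, Valeri and Wakimoto \cite{DSKVW20} derive this from a compatible pair of multiplicative Poisson $\lambda$-brackets, taken from their classification of such brackets in low order. Behind their work lie two questions about scalar equations of arbitrary order. How does one recognize that an equation belongs to an infinite hierarchy, and which hierarchies exist? We answer the first question, and the second at the level of linearizations, near any regular equilibrium. No Poisson structure, Lax pair or special form of the equation is assumed.

Let $\V$ be the algebra of germs at the origin of holomorphic functions of finitely many of the variables $u_n$, $n\in\ZZ$. Put $u=u_0$, and let $S$ be the automorphism $u_n\mapsto u_{n+1}$. For $f,g\in\V$ let
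\[
X_f=\sum_{n}S^n(f)\frac{\ptl}{\ptl u_n},\qquad [f,g]=X_f(g)-X_g(f).
\]
We consider equations
\begin{equation}\label{e1.1}
\frac{du}{dt}=f(u_{-l},\dots,u_m),\qquad f\in\V,\quad l,m\geq1,
\end{equation}
and call $g\in\V$ a \emph{symmetry} of \eqref{e1.1} if $[f,g]=0$. The \emph{order} of $g$ is the largest $n$ such that $g$ depends on $u_n$. If $g(0)=0$, the \emph{dispersion law} of $g$ is the Laurent polynomial
\[
\om_g(x)=\sum_n\frac{\ptl g}{\ptl u_n}(0)\,x^n .
\]

\begin{definition}\label{def1.1}
Equation \eqref{e1.1} is \emph{regular} if $f(0)=0$ and neither $\frac{\ptl f}{\ptl u_m}$ nor $\frac{\ptl f}{\ptl u_{-l}}$ vanishes at $0$. We denote by $\fs$ the Lie algebra of its symmetries that vanish at $0$, and by $U$ the space of their dispersion laws.
\end{definition}

Any constant can serve as the origin. For instance, the Volterra chain is regular at every nonzero constant. Our first result says that one symmetry is enough.

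\begin{theorem}\label{th1.2}
Suppose that \eqref{e1.1} is regular and $\fs\neq\CC f$. Then $\fs$ is abelian and infinite-dimensional. There is a common divisor $d$ of $l$ and $m$ such that the positive orders of the elements of $\fs$ are exactly $d,2d,3d,\dots$
\end{theorem}

In particular, $\fs$ is infinite-dimensional if and only if it contains an element of order $2m$. Integrability is thus decided by a single linear problem.

To state the classification, let $r,s$ be coprime positive integers and let $\kappa\in\CC$, $\kappa\neq1$. Define
\begin{equation}\label{e1.2}
E_{r,s,\kappa}(x)=A^{-r}B^{-s}+\kappa^{r+s}A^rB^s,
\end{equation}
where $(A,B)$ is a solution of the system
\begin{equation}\label{e1.3}
1+A+B+\kappa AB=0,\qquad 1+x^sA+x^{-r}B+\kappa x^{s-r}AB=0 .
\end{equation}
For $\kappa\ne0$ there are two solutions. They are interchanged by $(A,B)\mapsto(x^{-s}/(\kappa A),\,x^r/(\kappa B))$, which preserves \eqref{e1.2}, so $E_{r,s,\kappa}$ is a rational function of $x$. For $\kappa=0$ one finds
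\[
E_{r,s,0}=\frac{(x^{r+s}-1)^{r+s}}{x^{rs}(1-x^r)^r(1-x^s)^s}.
\]
For a rational function $F$, let $F_+$ be the sum of the terms with positive powers of $x$ in its expansion at $\infty$.

\begin{theorem}\label{th1.3}
Suppose that \eqref{e1.1} is regular and $\fs\neq\CC f$. Then $g\mapsto\om_g$ is a bijection of $\fs$ onto $U$. For some $q\geq1$, the space $U$ is obtained by the substitution $x\mapsto x^q$ from one of the following spaces of Laurent polynomials:
\begin{enumerate}
\item[(i)] $\CC[x,x^{-1}]$; here $q=1$, and \eqref{e1.1} becomes linear after a change of the variable $u$;
\item[(ii)] $\{\theta \mid \theta(1)=0\}$;
\item[(iii)] $\{\theta\mid\theta(x)+\theta(c/x)=\theta(c)\}$, where $c\neq0,1$;
\item[(iv)] the span of the polynomials
\begin{equation}\label{e1.4}
\theta_k(x)=(E^k)_+(x)-(E^k)_+(x^{-1}),\qquad k\geq1,
\end{equation}
where $E=E_{r,s,\kappa}$, $\gcd(r,s)=1$ and $\kappa\neq1$.
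\end{enumerate}
One has $d=q$ in cases {\rm(i)--(iii)}, and $d=qrs$ in case {\rm(iv)}. In cases {\rm(iii)} and {\rm(iv)}, $l=m$.
\end{theorem}

All four types occur (Examples \ref{ex5.2}). The Volterra chain has type (iv) with $r=s=1$. For $r=1$ and arbitrary $s,\kappa$, the polynomial $\theta_1$ is the dispersion law of a lattice of Bogoyavlensky \cite{Bo91} or of Adler and Postnikov \cite{AP11}.

The third result concerns integrability in the sense of \cite{DSKVW20}. Let $\int:\V\to\bar\V=\V/(S-1)\V$ be the quotient map. A Hamiltonian difference operator turns $\bar\V$ into a Lie algebra.

\begin{theorem}\label{th1.4}
Let $H(S)=\sum_{|k|\leq N}H_kS^k$, $N\geq1$, be a Hamiltonian operator with $H_k\in\V$ and $H_N(0)\neq0$. Suppose that the equation $\frac{du}{dt}=f=H(S)\frac{\delta h}{\delta u}$ is regular. If it has one integral of motion whose flow is not proportional to $f$, or more generally if $\fs\neq\CC f$, then $\int h$ lies in an infinite-dimensional abelian subalgebra of $\bar\V$.
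\end{theorem}

\begin{remark}\label{rem1.5}
The condition $g(0)=0$ on a symmetry is usually automatic. If $g(0)\neq0$, then restricting $[f,g]=0$ to constant sequences shows that all constants near $0$ are equilibria. Linearizing at these constants shows that the dispersion law of $f$ is the same at all of them. In any case $\fs$ has codimension at most $1$ in the algebra of all symmetries. Hence for a regular equation this algebra has dimension $1$, $2$ or $\infty$.
\end{remark}

The expectation that one higher symmetry entails infinitely many goes back to Fokas \cite{F80}. Sanders and Wang \cite{SW98} proved it for homogeneous polynomial scalar PDE, and classified these equations in all orders, using Diophantine results of Beukers. It is false for systems \cite{BSW98}. For lattices, the classification results have concerned a fixed order. Yamilov treated $m=1$ \cite{Y06}. Garifullin, Yamilov and Levi \cite{GYL17} treated a class with $m=2$, adopting the existence of a symmetry of order $4$ as their criterion. Mikhailov, Novikov and Wang \cite{MNW22} treated a class with $m=3$. Necessary conditions for integrability in any order are given in \cite{A14} and \cite{MNW22}, and Carpentier \cite{C26} studies which scalar difference operators admit infinitely many Lax flows. We do not classify the equations themselves within each type, and we do not decide whether every triple $(r,s,\kappa)$ with $r,s\geq2$ is realized. Equations with no regular equilibrium are outside the scope of the paper.

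We use the symbolic method, in the difference form developed in \cite{MNW22}. The inductive construction of a symmetry from two commuting flows follows \cite{SW98}, and the study of resonances common to two dispersion laws is in the spirit of Zakharov and Schulman \cite{ZS80}. The key step is Lemma \ref{lem3.4}, a combinatorial form of the Jacobi identity for three-wave resonances. It is analogous to the ``flipping rule'' for cancellation of poles in affine Toda field theory, see \cite{DP22}. In Section 4 we show that it forces the resonances to close up into a finite root system, whose Galois theory is analyzed in Section 5. Theorem \ref{th1.4} is proved in Section 6.

\section{Symmetries and their symbols}

Let $\widehat\V$ be the Lie algebra of formal sums of homogeneous polynomials in the $u_n$ of degrees $1,2,\dots$; the number of variables may grow with the degree. We write $g=O(u^k)$ if $g$ has no terms of degree less than $k$. The part of degree $k$ of $g\in\widehat\V$ is encoded by its \emph{symbol}
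\[
g^{(k)}(x_1,\dots,x_k)=\sum_{n_1,\dots,n_k}\frac{\ptl^kg}{\ptl u_{n_1}\cdots\ptl u_{n_k}}(0)\,x_1^{n_1}\cdots x_k^{n_k},
\]
which can be any symmetric Laurent polynomial. Thus $g^{(1)}=\om_g$. With $x_I=\prod_{i\in I}x_i$, the Leibniz rule gives
\begin{equation}\label{e2.1}
(X_fg)^{(k)}=\sum_{\emptyset\neq I\subset\{1,\dots,k\}}g^{(k-|I|+1)}\big(x_I,(x_j)_{j\notin I}\big)\,f^{(|I|)}\big((x_i)_{i\in I}\big).
\end{equation}
For a Laurent polynomial $\theta$ and $k\geq2$ put
\[
G^\theta_k=\theta(x_1\cdots x_k)-\theta(x_1)-\dots-\theta(x_k),\qquad G^\theta=G^\theta_2 .
\]
By \eqref{e2.1}, $[f,g]^{(1)}=0$, and for $k\geq2$
\begin{equation}\label{e2.2}
[f,g]^{(k)}=G_k^{\om_g}f^{(k)}-G_k^{\om_f}g^{(k)}+B_k(f,g),
\end{equation}
where $B_k$ collects the terms with $2\leq|I|\leq k-1$. In particular,
\begin{equation}\label{e2.3}
[f,g]^{(k)}=-G_k^{\om_f}g^{(k)}\quad\text{if } g=O(u^k),\ k\geq2 .
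\end{equation}

From now on \eqref{e1.1} is regular and $\om=\om_f$. Note that the extreme powers of $x_1$ in $G^\om_k$ are $x_1^m$ and $x_1^{-l}$.

\begin{lemma}\label{lem2.1}
Let $y$ be a vector of formal power series in finitely many of the $u_n$. If $S^py=Ay+b$, where $p\neq0$ and the matrix $A$ and the vector $b$ have entries in $\V$, then $y$ has entries in $\V$.
\end{lemma}
\begin{proof}
Iterating, we get $S^{pk}y=A_ky+b_k$ with $A_k,b_k$ convergent. For large $k$ the vectors $y$ and $S^{pk}y$ have no variables in common. Setting the variables of $y$ equal to $0$, we see that $S^{pk}y$ converges.
\end{proof}

\begin{proposition}\label{prop2.2}
Let $g\in\widehat\V$ commute with $f$.
\begin{enumerate}
\item[(a)] If $\om_g=0$, then $g=0$. Consequently $\fs$ is abelian and $\fs\simeq U$.
\item[(b)] If the exponents of $\om_g$ lie in $[-l',m']$, where $l',m'\geq0$, then $g$ is a convergent series in $u_{-l'},\dots,u_{m'}$. In particular, $g\in\fs$.
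\end{enumerate}
\end{proposition}
\begin{proof}
Claim (a) follows from \eqref{e2.3}, since a commutator has no linear term.

For (b), suppose that the symbols of $g$ of degree less than $k$ have exponents in $[-l',m']$. By \eqref{e2.2}, the exponents of $x_1$ in $G^\om_kg^{(k)}$ lie in $[-l-l',m+m']$, so those in $g^{(k)}$ lie in $[-l',m']$. Hence $g\in\CC[[u_{-l'},\dots,u_{m'}]]$.

Write $g_j=\ptl g/\ptl u_j$ and $f_j=\ptl f/\ptl u_j$. For $j\geq1$, applying $\ptl/\ptl u_{j+m}$ to $[f,g]=0$ gives
\[
f_mS^m(g_j)-S^j(f_m)g_j=X_f(g_{j+m})+\sum_{i>j}g_iS^i(f_{j+m-i})-\sum_{i<m}f_iS^i(g_{j+m-i}).
\]
The right side involves only the $g_i$ with $i>j$, and $f_m(0)\neq0$. By Lemma \ref{lem2.1} and downward induction, $g_j$ converges for all $j\geq1$. Symmetrically, $g_j$ converges for $j\leq-1$. Thus $g$ differs by a convergent series from its restriction $\psi(u)$ to the $u_0$-axis, and so
\[
[f,\psi]=\psi'(u)f-\sum_i f_i\,\psi(u_i)
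\]
converges. On the $u_m$-axis this equals $\psi'(0)f-f_m\psi(u_m)$. Hence $\psi$ converges.
\end{proof}

\section{Resonances}

In Sections 3--5 we assume that $\fs\neq\CC f$, that is, $\dim U\geq2$. We write $\theta'=x\frac{d\theta}{dx}$. A Laurent polynomial $\theta$ is \emph{odd} if $\theta(x^{-1})=-\theta(x)$, and $U$ is \emph{odd} if all its elements are. Let
\[
M=\{c\in\CC^\times\mid\theta(cx)=\theta(x)\text{ for all }\theta\in U\}.
\]
This is the group of $q$-th roots of $1$ for some $q\geq1$. We shall often use that $\theta(cx)-\theta(x)$ has no constant term, so that it vanishes whenever it is constant.

\begin{lemma}\label{lem3.1}
The polynomial $G^\om(x,y)$ has no multiple factors.
\end{lemma}
\begin{proof}
On a multiple component of $G^\om=0$ we have $\om'(x)=\om'(y)=\om'(xy)$. This common value is not constant, so it has a pole on the projective model of the component. Divide the identity $\om(xy)=\om(x)+\om(y)$ by the common value and evaluate at this pole. We get $\gamma_0=\gamma_1+\gamma_2$ with all $\gamma_i\in\{1/m,-1/l\}$. Then $\gamma_0$ differs from $\gamma_1$ and $\gamma_2$, so both have the sign opposite to that of $\gamma_0$, which is absurd.
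\end{proof}

\begin{lemma}\label{lem3.2}
For $k\geq4$ the polynomials $G_k^\theta$, $\theta\in U$, have no common factor. The same holds for $k=3$ if $U$ is not odd. If $U$ is odd, the common factors for $k=3$ are the $x_ix_j-c$ with $c\in M$, and they are simple factors of $G_3^\om$.
\end{lemma}
\begin{proof}
If $1\in U$ there is nothing to prove, as $G^1_k=1-k$. Otherwise choose $\Omega\in U$ such that $1,\om,\Omega$ are linearly independent. Then so are $1,\om',\Omega'$. The map $P=(\om',\Omega')$ extends to a map $\mathbb P^1\to\mathbb P^2$, whose image $\Gamma$ is an irreducible curve and not a line.

Let $k\geq3$, let $\Sigma\subset(\CC^\times)^k$ be an irreducible hypersurface on which all the $G_k^\theta$ vanish, and put $x_0=x_1\cdots x_k$. On the tangent spaces of $\Sigma$ we have
\begin{equation}\label{e3.1}
\sum_{i=1}^k\big(P(x_0)-P(x_i)\big)\,d\log x_i=0 .
\end{equation}
So the vectors $P(x_0)-P(x_i)$ span a space of dimension at most $1$, and the points $P(x_0),\dots,P(x_k)$ are collinear. Each line has finite preimage under $P$, and lines depend on two parameters. Hence $\dim\Sigma\leq2$ and $k=3$. Lines through a fixed point depend on one parameter, so none of $x_0,\dots,x_3$ is constant on $\Sigma$. We may assume that $x_0$ and $x_3$ are algebraically independent on $\Sigma$.

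For all but finitely many $t\in\CC^\times$, the point $P(t)$ is a smooth point of $\Gamma$, is not a flex, and has a tangent line $\ell_t$ that contains neither $P(0)$ nor $P(\infty)$. For such $t$, take a sequence in $\Sigma$ with $(x_0,x_3)\to(t,t)$ and $P(x_0)\neq P(x_3)$. The corresponding lines tend to $\ell_t$, so $x_1$ and $x_2$ stay in a compact subset of $\CC^\times$. In the limit we get a point $(z,z^{-1},t)\in\Sigma$ with $P(z)\in\ell_t$. At this point $G_3^\theta=-\theta(z)-\theta(z^{-1})$. A given point lies on $\ell_t$ for only finitely many $t$, so infinitely many $z$ arise. Therefore $U$ is odd.

It follows that the $G^\theta_3$ also vanish on the hypersurface $x_1x_2=1$. It differs from $\Sigma$, since $x_0=x_3$ on it. The point $(z,z^{-1},t)$ lies on both hypersurfaces, so $dG^\om_3=dG_3^\Omega=0$ there. This means that $P(z)=P(z^{-1})=P(t)$. No three distinct points of $\Gamma$ near $P(t)$ are collinear. Hence, on some open subset of $\Sigma$, we have $P(x_0)\neq P(x_3)$, while each of $P(x_1),P(x_2)$ is identically equal to $P(x_0)$ or to $P(x_3)$. Let $I=\{i\geq1\mid P(x_i)=P(x_3)\}$. By \eqref{e3.1}, $x_I$ is constant on $\Sigma$. Since $x_0$ and $x_3$ are not constant, $|I|=2$.

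Finally, let $\theta$ be odd. On $x_1x_2=c$ we have
\[
G_3^\theta=\big(\theta(cx_3)-\theta(x_3)\big)+\big(\theta(x_1/c)-\theta(x_1)\big),
\]
which vanishes for all $\theta\in U$ exactly when $c\in M$. The factor is simple in $G_3^\om$ because $\om'(cx_3)-\om'(x_1)\not\equiv0$.
\end{proof}

Put $\phi=f^{(2)}/G^\om$. By \eqref{e2.2},
\begin{equation}\label{e3.2}
g^{(2)}=\phi\,G^{\om_g}\qquad\text{for all }g\in\fs .
\end{equation}
Write $\phi=\alpha/\beta$ in lowest terms, and let $D\subset(\CC^\times)^2$ be the curve $\beta=0$, which may be empty. All the $G^\theta$, $\theta\in U$, vanish on $D$. By Lemma \ref{lem3.1}, $\beta$ has no multiple factors, and $f^{(2)}$ does not vanish identically on any component of $D$.

For a function $F(x,y)$ and $\{i,j,k\}=\{1,2,3\}$, write $F_{ij}=F(x_i,x_j)$ and $F_{ij,k}=F(x_ix_j,x_k)$. Then $G^\theta_{ij}+G^\theta_{ij,k}=G_3^\theta$. If $g^{(2)}=\phi G^\theta$, it follows that
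\begin{equation}\label{e3.3}
B_3(f,g)=\sum_{i<j}\big(g^{(2)}_{ij,k}f^{(2)}_{ij}-f^{(2)}_{ij,k}g^{(2)}_{ij}\big)
=\sum_{i<j}\phi_{ij}\big(G_3^\om\,g^{(2)}_{ij,k}-G_3^\theta f^{(2)}_{ij,k}\big),
\end{equation}
where the two sums agree term by term.

\begin{proposition}\label{prop3.3}
Let $\Theta$ be a Laurent polynomial such that $G^\Theta$ vanishes on $D$. If $U$ is odd, assume also that $\Theta$ is odd and $M$-invariant. Then $\Theta\in U$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop2.2} it suffices to find $h\in\widehat\V$ with $\om_h=\Theta$ and $[f,h]=0$. Put $h^{(1)}=\Theta$ and $h^{(2)}=\phi G^\Theta$. By \eqref{e3.2}, $[g,h]=O(u^3)$ for all $g\in\fs$.

Suppose that $k\geq3$ and that $h$ is a polynomial of degree less than $k$ with $[g,h]=O(u^k)$ for all $g\in\fs$. Let $R_g=[g,h]^{(k)}$. Since $[f,[g,h]]=[g,[f,h]]$, formula \eqref{e2.3} gives
\[
G_k^\om R_g=G_k^{\om_g}R_f .
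\]
If $R_f/G_k^\om$ is a Laurent polynomial, we take it as $h^{(k)}$. Then $[g,h]=O(u^{k+1})$ for all $g\in\fs$, and the induction continues. The poles of $R_f/G_k^\om$ lie on common factors of the $G_k^\theta$, $\theta\in U$. By Lemma \ref{lem3.2}, it remains to treat the case where $k=3$ and $U$ is odd, and to show that $R_f$ vanishes on $T=\{x_1x_2=c\}$ for each $c\in M$.

Both $G_3^\om$ and $G_3^\Theta$ vanish on $T$, and $\phi_{13},\phi_{23}$ have no pole along $T$. By \eqref{e2.2} and \eqref{e3.3},
\begin{equation}\label{e3.4}
R_f|_T=h^{(2)}(c,x_3)\,f^{(2)}(x_1,c/x_1)-f^{(2)}(c,x_3)\,h^{(2)}(x_1,c/x_1).
\end{equation}
The polynomials $G^\om$ and $G^\Theta$ vanish on the two curves $x=c$ and $xy=c$. If one of these curves is not contained in $D$, then $f^{(2)}$ and $h^{(2)}$ vanish on it, and \eqref{e3.4} is zero.

Suppose that both curves lie in $D$. Take $g\in\fs$ with $\Omega=\om_g$ not proportional to $\om$. The right side of \eqref{e3.4} with $g$ in place of $h$ equals $[f,g]^{(3)}|_T=0$. Separating the variables, we find that $g^{(2)}/f^{(2)}=G^\Omega/G^\om$ is constant on the curve $x=c$. By l'H\^opital's rule this restriction is
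\[
\frac{\Omega'(cy)-\Omega'(c)}{\om'(cy)-\om'(c)} .
\]
So $\Omega'$ is a multiple of $\om'$ up to an additive constant, which must be $0$. As $\om$ and $\Omega$ are odd, they are proportional, a contradiction.
\end{proof}

Call a component of $D$ \emph{trivial} if one of $x$, $y$, $xy$ is constant on it. To study the other components, fix an algebraic closure $\KK$ of the field of rational functions in one variable over $\CC$, and let
\[
\cR=\{(a,b)\in\KK^2\mid a,b,ab\notin\CC,\ \beta(a,b)=0\}.
\]
These are the generic points of the nontrivial components of $D$. The set $\cR$ is stable under $(a,b)\mapsto(b,a)$ and under $\operatorname{Aut}(\KK/\CC)$. For $(a,b)\in\cR$ and $\theta\in U$ we have
\begin{equation}\label{e3.5}
\theta(ab)=\theta(a)+\theta(b).
\end{equation}

\begin{lemma}\label{lem3.4}
Let $(a,b)\in\cR$ and $(ab,c)\in\cR$. Then at least one of the following holds:
\begin{enumerate}
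\item[F1] $(b,c)\in\cR$ and $(a,bc)\in\cR$;
\item[F2] $(a,c)\in\cR$ and $(ac,b)\in\cR$;
\item[F3] $U$ is odd, and $ac\in M$ or $bc\in M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that all three fail. Let $\mathcal O$ be the localization of $\CC[x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}]$ at the prime ideal of polynomials vanishing at $p=(a,b,c)$. By Lemma \ref{lem3.2}, the $G_3^\theta$, $\theta\in U$, have no common factor in the factorial ring $\mathcal O$.

We claim that for $ij=13$ and for $ij=23$, one of $\phi_{ij}$, $\phi_{ij,k}$ lies in $\mathcal O$. Otherwise $(p_i,p_j)$ and $(p_ip_j,p_k)$ are both zeros of $\beta$. If $p_ip_j\notin\CC$, this gives F1 or F2. If $p_ip_j=\gamma\in\CC$, then $D$ contains the curves $xy=\gamma$ and $x=\gamma$. In that case all the $G_3^\theta=G^\theta_{ij}+G^\theta_{ij,k}$ vanish on $x_ix_j=\gamma$, which gives F3. This proves the claim.

By \eqref{e2.2} and \eqref{e3.3} there is a rational function $\Psi$, independent of $g$, such that
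\[
G_3^{\om_g}\,\Psi=g^{(3)}-\sum_{i<j}\phi_{ij}\,g^{(2)}_{ij,k}\qquad\text{for all }g\in\fs .
\]
If $\phi_{ij}\in\mathcal O$, the corresponding term of the sum lies in $\mathcal O$. If instead $\phi_{ij,k}\in\mathcal O$, we add $\phi_{ij}\phi_{ij,k}$ to $\Psi$. This replaces $-\phi_{ij}g^{(2)}_{ij,k}$ by $g^{(2)}_{ij}\phi_{ij,k}\in\mathcal O$. Treating $ij=13$ and $ij=23$ in this way and multiplying by $\beta_{12}$, we obtain a rational function $\chi$ with
\[
G_3^{\om_g}\,\chi\ \in\ -\alpha_{12}\,g^{(2)}_{12,3}+\beta_{12}\,\mathcal O\qquad\text{for all }g\in\fs .
\]
By coprimality, $\chi\in\mathcal O$. Now take $g=f$ and evaluate at $p$, where $G_3^\om$ and $\beta_{12}$ vanish. We get $\alpha(a,b)\,f^{(2)}(ab,c)=0$. This is impossible, since $(a,b)$ and $(ab,c)$ are generic points of components of $D$.
\end{proof}

\section{The spectral parameter and the root system}

In this section we assume that $\cR\neq\emptyset$. Places of function fields over $\CC$ are identified with normalized valuations.

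\begin{lemma}\label{lem4.1}
Suppose that $U$ is odd and $(a,b)\in\cR$. Then:
\begin{enumerate}
\item[(a)] at each place $v$, at least one of $v(a)$, $v(b)$, $v(ab)$ is zero;
\item[(b)] $(\epsilon a,\epsilon'b)\in\cR$ for all $\epsilon,\epsilon'\in M$;
\item[(c)] $(ab,b)\notin\cR$.
\end{enumerate}
\end{lemma}
\begin{proof}
Here $l=m$, and $\om(a)$ has a pole of order $m|v(a)|$ at $v$. By \eqref{e3.5}, the largest of $|v(a)|$, $|v(b)|$, $|v(ab)|$ is attained twice. It is also the sum of the other two, which proves (a).

Let $C$ be the component of $D$ with generic point $(a,b)$. Suppose that at some place $a=\infty$ and $b=\zeta\in\CC^\times$. The function $x^{-m}G^\om$ is a nonzero multiple of $y^m-1$ up to $O(x^{-1})$. So the curve $G^\om=0$ has exactly one branch through $(\infty,\zeta)$, and this branch is the graph $y=Y(x)$ of a function holomorphic at $\infty$. The maps $(x,y)\mapsto(\epsilon x,y)$, $\epsilon\in M$, preserve the curve and fix this point. Hence they preserve $C$.

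With $c=(ab)^{-1}$, the curve $G^\om=0$ is given by $abc=1$ and $\om(a)+\om(b)+\om(c)=0$. These equations are invariant under permutations and under simultaneous inversion. So if, at some place, exactly one of $a,b,c$ is a unit, then $C$ is stable under the subgroup of $M\times M$ that fixes this element. Each of $a,b,c$ has a pole, so by (a) this applies to at least two of them. Any two of the three subgroups generate $M\times M$, which proves (b).

Suppose that $(ab,b)\in\cR$, and let $v$ be a pole of $ab$. Applying (a) to both pairs, we find $v(b)=0$. In the notation above, $b=Y(a)=Y(ab)$, so $Y(xY(x))=Y(x)$. By induction, $Y(xY^n)=Y$ and $G^\om(xY^n,Y)=0$ for all $n\geq0$. As $Y$ is not constant, the nonzero Laurent polynomial $G^\om(\,\cdot\,,Y)$ has infinitely many roots, a contradiction.
\end{proof}

If $U$ is odd, we now pass to the variable $x^q$. That is, we replace $\cR$ by its image under $(a,b)\mapsto(a^q,b^q)$, and regard the elements of $U$ as Laurent polynomials in $x^q$, renamed $x$. By Lemma \ref{lem4.1}(b), formula \eqref{e3.5} and Lemmas \ref{lem3.4} and \ref{lem4.1} remain valid, and F3 becomes: $U$ is odd, and $ac=1$ or $bc=1$.

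We form a directed graph with vertex set $\KK\setminus\CC$. For each $(a,b)\in\cR$ we draw an arrow $a\to ab$ with \emph{label} $b$, and we call $a$ and $b$ \emph{partners}. Every vertex has finitely many partners, and $\operatorname{Aut}(\KK/\CC)$ acts on the graph transitively on vertices. Consider a path
\[
a_0\xrightarrow{\ b_1\ }a_1\xrightarrow{\ b_2\ }\cdots\xrightarrow{\ b_k\ }a_k ,
\]
and apply Lemma \ref{lem3.4} to the two arrows at $a_i$. In case F1, or if $b_ib_{i+1}=1$, the path can be shortened. Therefore:
\begin{enumerate}
\item[($*$)] On a shortest path, either $b_i$ and $b_{i+1}$ can be interchanged, so that $a_i$ is replaced by $a_{i-1}b_{i+1}$, or $U$ is odd and $b_{i+1}=a_{i-1}^{-1}$.
\end{enumerate}

\begin{lemma}\label{lem4.2}
Only finitely many vertices can be reached from a given vertex $a_0$.
\end{lemma}
\begin{proof}
Consider all shortest paths starting at $a_0$. Call $a'$ a \emph{predecessor} of $a$ if $a'\to a$ is an arrow of such a path. Let $b$ be a label on one of these paths, and choose the path so that $b=b_j$ with $j$ minimal. If $j=1$, then $b$ is a partner of $a_0$.

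Let $j\geq2$. By ($*$) and the minimality of $j$, the space $U$ is odd and every predecessor of $a_{j-1}$ equals $b^{-1}$. So $a_{j-1}$ has only one predecessor. Suppose that $i\geq1$ and that $a_i$ is the only predecessor of $a_{i+1}$. Let $a'$ be any predecessor of $a_i$. An interchange of the labels in $a'\to a_i\to a_{i+1}$ would make $a'b_{i+1}$ a predecessor of $a_{i+1}$. Then $a'b_{i+1}=a_i$, so the two labels would be equal, contrary to Lemma \ref{lem4.1}(c). Hence $a'=b_{i+1}^{-1}$ by ($*$), and $a_i$ also has only one predecessor.

By downward induction, $a_{i+1}=a_i/a_{i-1}$ for $1\leq i\leq j-1$. This recursion has period $6$. So $b=a_{j-2}^{-1}$ is one of $a_0^{\pm1}$, $a_1^{\pm1}$, $(a_1/a_0)^{\pm1}$, where $a_1/a_0$ is a partner of $a_0$.

Thus the labels on all these paths belong to a finite set. The vertices of a shortest path are distinct, so a label occurs on it at most as many times as it has partners. Hence the lengths of the shortest paths are bounded.
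\end{proof}

\begin{proposition}\label{prop4.3}
The space $U$ is odd. There is a rational function $E$, with $E(x^{-1})=E(x)$ and $E(\infty)=\infty$, such that $a'$ can be reached from $a$ if and only if $E(a')=E(a)$.
\end{proposition}
\begin{proof}
Let $\Delta(a)$ be the set of vertices that can be reached from $a$, including $a$. By transitivity its cardinality does not depend on $a$. If $a'\in\Delta(a)$, then $\Delta(a')\subset\Delta(a)$, so $\Delta(a')=\Delta(a)$. Thus reachability is an equivalence relation. A label is equivalent to the ends of its arrow, because $b\to ab$ is also an arrow.

Fix $a$ and put $\Delta=\Delta(a)$. Let $F$ be the field generated over $\CC$ by the coefficients of $\prod_{a'\in\Delta}(T-a')$. An automorphism of $\KK/\CC$ fixes $F$ pointwise if and only if it preserves $\Delta$, that is, if and only if it maps $a$ into $\Delta$. In particular $F\subset\CC(a)$, and $F=\CC(E(a))$ for a nonconstant rational function $E$, by L\"uroth's theorem. Applying an automorphism that takes $a$ to $a'$, we see that $a'\in\Delta$ if and only if $E(a')=E(a)$. After a M\"obius transformation of $E$, we have $E(\infty)=\infty$.

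The field $L=\CC(\Delta)$ is a Galois extension of $F$, and its Galois group $W$ is transitive on $\Delta$. For $b,c\in L^\times$ put
\begin{equation}\label{e4.1}
\langle b,c\rangle=\gamma\sum_v v(b)v(c),
\end{equation}
where $v$ runs over the places of $L$. This form is $W$-invariant, so we can choose $\gamma>0$ such that $\langle b,b\rangle=2$ for all $b\in\Delta$. Partners $b,c\in\Delta$ then satisfy $\langle b,c\rangle=-1$, since $bc\in\Delta$.

Take a shortest closed path in $\Delta$ of positive length $k$, based at $a_0$. Clearly $k\geq2$. Suppose that F3 never occurs for elements of $\Delta$. As F1 would shorten the path, adjacent labels can always be interchanged. Every label can then be moved to the first position, so it is a partner of $a_0$. This gives $0=\langle a_0,b_1\cdots b_k\rangle=-k$, which is absurd. Hence F3 does occur. So $U$ is odd and $\Delta$ contains two mutually inverse elements, which implies $E(x^{-1})=E(x)$.
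\end{proof}

We keep the notation $\Delta$, $L$, $W$, $\langle\,,\rangle$, and write $E$ also for the common value $E(a)$, $a\in\Delta$. The inertia group of a place $v$ of $L$ is cyclic. Its orbits on $\Delta$ correspond to the points $x\in\mathbb P^1$ in the fibre of $E$ under $v$. In other words:
\begin{enumerate}
\item[($**$)] Two elements of $\Delta$ take the same value in $\mathbb P^1$ at $v$ if and only if they lie in the same orbit of the inertia group of $v$.
\end{enumerate}
At places over finite values of $E$, all elements of $\Delta$ are units. For $v$ over $E=\infty$, we call the sets $\{a\in\Delta\mid v(a)<0\}$ and $\{a\in\Delta\mid v(a)>0\}$ the \emph{sides} of $v$. By ($**$), each side is one orbit of the inertia group.

\begin{proposition}\label{prop4.4}
Any two elements of a side are joined by a path inside that side. The divisors of the elements of $\Delta$ are distinct, and they form an irreducible simply laced root system of rank at least $2$ for the form \eqref{e4.1}. If the sum of the roots $a$ and $b$ is a root, then this root is $ab$.
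\end{proposition}
\begin{proof}
Consider a path $a_0\to\dots\to a_k$ inside a side of $v$, and assume that it is shortest among such paths. Its labels are units at $v$ by Lemma \ref{lem4.1}(a). So shortenings and interchanges stay inside the side, and $b_{i+1}\neq a_{i-1}^{-1}$. Every label can therefore be moved to the first position, and
\begin{equation}\label{e4.2}
\langle a_0,a_k\rangle=2-k .
\end{equation}

Let $a,b\in\Delta$ be partners. Since $\langle a,ab\rangle=1>0$, the vertices $a$ and $ab$ lie in a common side. The graph induced on this side is finite and vertex-transitive, so it contains a path from $ab$ back to $a$. By \eqref{e4.2}, the shortest such path has length $1$. Thus $(ab,b^{-1})\in\cR$. Combining this with $(a,b)\mapsto(b,a)$, we see that the condition $(a,b)\in\cR$ is invariant under permutations of $a,b,(ab)^{-1}$ and under simultaneous inversion.

Let $J$ be the union of a connected component of a side of $v$ with its inverse. By this symmetry and Lemma \ref{lem4.1}(a), if $(a,b)\in\cR$ and one of $a,b,ab$ lies in $J$, then a second one lies in $J$ and the third is a unit at $v$. Suppose that some $a_0\in\Delta\setminus J$ has $v(a_0)\neq0$, and take a shortest path $a_0\to\dots\to a_k$ from $a_0$ to $J$. Since $a_{k-1}\notin J$, we have $b_k\in J$ and $v(a_{k-1})=0$. In particular $k\geq2$. Apply ($*$) at $a_{k-1}$. If the labels can be interchanged, then $(a_{k-2},b_k)\in\cR$, so $a_{k-2}$ or $a_{k-2}b_k$ lies in $J$. Otherwise $a_{k-2}=b_k^{-1}\in J$. In both cases there is a shorter path to $J$, a contradiction. Hence the sides are connected.

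Now let $a,a'\in\Delta$ with $\langle a,a'\rangle>0$. They lie in a common side. By \eqref{e4.2}, either $a'=a$, or $\langle a,a'\rangle=1$ and $a'/a\in\Delta$. Together with $\Delta^{-1}=\Delta$, this shows that the divisors are distinct, have integer products and are permuted by the reflections. It also gives the last claim. The root system is irreducible of rank at least $2$, because arrows connect $\Delta$ and join roots with product $1$.
\end{proof}

\begin{proposition}\label{prop4.5}
The space $U$ is spanned by the polynomials \eqref{e1.4} attached to $E$.
\end{proposition}
\begin{proof}
Let $\theta\in U$, and let $v$ lie over $E=\infty$. By \eqref{e3.5} and the connectedness of the side $\{v<0\}$, the elements $\theta(a)$, for $a$ in this side, have the same polar part at $v$. Their average is invariant under inertia, so it is a Laurent series in $E^{-1}$. Hence $\theta(x)=p(E(x))+O(1)$ at $x=\infty$ for some polynomial $p$. Being odd, $\theta$ is a linear combination of the $\theta_k$.

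Conversely, let $a,b\in\Delta$ be partners, and put $z=\theta_k(ab)-\theta_k(a)-\theta_k(b)$. At any place $v$ of $L$, the polar part of $\theta_k(c)$, $c\in\Delta$, is that of $-\operatorname{sign}(v(c))E^k$. By Lemma \ref{lem4.1}(a), $z$ has no poles, so it is constant. Its trace to $\CC(E)$ is a multiple of $\sum_{c\in\Delta}\theta_k(c)$, which vanishes since $\theta_k$ is odd and $\Delta^{-1}=\Delta$. So $z=0$.

Return to the original variable. The polynomial $\Theta=\theta_k(x^q)$ is odd and $M$-invariant, and $G^\Theta$ vanishes on the nontrivial components of $D$. Since $U$ is odd, a trivial component has the form $x=c$, $y=c$ or $xy=c$ with $c\in M$, and $G^\Theta$ vanishes on it as well. By Proposition \ref{prop3.3}, $\Theta\in U$.
\end{proof}

\section{Classification of the dispersion laws}

\begin{proposition}\label{prop5.1}
Suppose that $\cR\neq\emptyset$. Then $\Delta$ has type $A_{r+s-1}$, where $r,s$ are coprime and $r+s\geq3$. The function $E$ has a pole of order $rs$ at $\infty$, and up to an affine transformation it equals $E_{r,s,\kappa}$ for some $\kappa\neq1$.
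\end{proposition}
\begin{proof}
Fix a place $v$ over $E=\infty$ and a generator $\sigma$ of its inertia group. Let $\Delta_+=\{a\in\Delta\mid v(a)<0\}$. Then $e=|\Delta_+|$ is the order of the pole of $E(x)$ at $\infty$. The elements of $\Delta_+$ are the $e$ branches of the inverse function of $E$ there, and $\sigma$ permutes them cyclically. So the value $\zeta$ of $\sigma(a)/a$ at $v$ is a primitive $e$-th root of $1$, the same for all $a\in\Delta_+$.

\emph{Step 1: the type of $\Delta$.}
The valuation $v$ is a $\sigma$-invariant linear form on the span of the roots, and its nonzero values on the roots are equal up to sign. So it is proportional to a minuscule coweight. By the classification of these \cite[Ch.~VIII, \S7.3]{Bou}, we have one of the following cases, up to an automorphism of $\Delta$.

(1) Type $E_6$ with $e=16$, or type $E_7$ with $e=27$. This is impossible, since an element of finite order of $GL_7(\mathbb Q)$ cannot have order divisible by $16$ or $27$.

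(2) Type $D_n$, $n\geq5$, with $\Delta_+=\{\epsilon_i+\epsilon_j\}$. Then $\sigma$ is a permutation of $n$ letters that is transitive on pairs, which is impossible.

(3) Type $D_n$, $n\geq3$, with $\Delta_+=\{\epsilon_1\pm\epsilon_j\}$ and $e=2(n-1)$. Then $\sigma$ permutes the vectors $\pm\epsilon_j$, $j\geq2$, cyclically, so $\sigma^{n-1}=-1$ on them. The root $\sigma\epsilon_2-\epsilon_2$ takes the value $\zeta$ at $v$. So does its image under $\sigma^{n-1}$, which is its inverse. Hence $\zeta^2=1$, contrary to $e\geq4$.

(4) Type $A_{n-1}$, $n=r+s\geq3$, with $\Delta_+=\{\epsilon_i-\epsilon_j\mid i\leq r<j\}$ and $e=rs$. Here $W\subset S_n\times\{\pm1\}$. Suppose that $\sigma=-\pi$ with $\pi\in S_n$. Then $r=s$ and $\pi$ is an $n$-cycle, so $r^2\leq2r$. This forces $r=s=2$, which is case (3) for $D_3$. Therefore $\sigma\in S_n$. It is the product of an $r$-cycle and an $s$-cycle, and $\gcd(r,s)=1$.

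Denote the root $\epsilon_i-\epsilon_j$ by $x_{ij}\in L$, and put $x_{ii}=1$. Then $x_{ij}x_{jk}=x_{ik}$. Since $v(E)=-rs$, we have $v(x_{ij})=-1$ for $i\leq r<j$.

Let $W_0=W\cap S_n$. This group is transitive on the indices. Indeed, otherwise its orbits would be the two cycles of $\sigma$. As $r\neq s$, the group $W$ would preserve both and could not be transitive on the roots. Let $Z$ and $Y$ be the curves whose function fields are the subfields of $L$ fixed by $W_0$ and by the stabilizer of the index $1$ in $W_0$. The covering $Y\to Z$ has degree $n$. For $F\in\CC(Y)$, let $F_1=F,F_2,\dots,F_n\in L$ be its conjugates under $W_0$. The covering $Z\to\mathbb P^1$ given by $E$ has degree $[W:W_0]\leq2$ and is unramified over $\infty$.

\emph{Step 2: ramification of $Y\to Z$ over finite values of $E$.}
Let $p$ be a place of $L$ over such a value, $I$ its inertia group, $\tau$ a generator of $I\cap W_0$, and $t_{ij}\in\CC^\times$ the value of $x_{ij}$ at $p$. Since $t_{\tau i,\tau j}=t_{ij}$, the number $\zeta_p=t_{\tau i,i}$ does not depend on $i$. If $I$ is generated by an element $-\pi\notin W_0$, take $\tau=\pi^2$. Then $t_{\pi^2i,\pi i}=t_{i,\pi i}$, so $\zeta_p=1$.

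If $\zeta_p\neq1$, then $I=\langle\tau\rangle$, and $\tau$ fixes no index. By ($**$) the roots $x_{\tau i,i}$ form one orbit, so $\tau$ is an $n$-cycle.

Let $\zeta_p=1$. A cycle of $\tau$ of length $k$ contributes $k-1$ to the ramification of $Y\to Z$. It also supports $k-1$ orbits of $\tau$ on the roots, and all these roots have the value $1$ at $p$. This can happen only over $E=E(1)$, and by ($**$) all such roots lie in one orbit of $I$. So the ramification over the corresponding point of $Z$ is at most $[I:I\cap W_0]$. Consequently, the points with $\zeta_p=1$ contribute at most $[W:W_0]$ in total.

\emph{Step 3: the curve $Y$.}
Over the point of $Z$ under $v$ there are two points $P_1,P_2\in Y$, with ramification indices $r$ and $s$. Let $y=\prod_jx_{1j}\in\CC(Y)$. We have $v(y_i)=-s$ for $i\leq r$ and $v(y_i)=r$ for $i>r$. So $y$ has a simple pole at $P_1$ and a simple zero at $P_2$. It is a unit over finite values of $E$.

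First suppose that $W=W_0$. Then $y$ has degree $1$, so $Y\simeq\mathbb P^1$. By the Riemann--Hurwitz formula, the ramification of $E:Y\to\mathbb P^1$ over finite values totals $n\geq3$. By Step 2 there is a totally ramified point $O\in Y$, and we may assume that $E(O)=0$. Take functions $A,B$ on $Y$ with divisors $P_1-O$ and $P_2-O$. After rescaling them, $1+A+B=0$. Moreover, $E$ is proportional to $A^{-r}B^{-s}$, and $y$ to $B/A$. In this case we put $\kappa=0$.

Now suppose that $[W:W_0]=2$. The map $E(x)$ has degree $n(n-1)$, and $\sigma$ has $n$ orbits on the roots. So the ramification of $E(x)$ over finite values totals
\[
2n(n-1)-2-\big(n(n-1)-n\big)=n^2-2 .
\]
An inertia generator $-\pi$ fixes at most $2\lfloor n/2\rfloor$ roots, so it contributes at least $\nu=\binom n2-\lfloor n/2\rfloor$. An $n$-cycle contributes $(n-1)^2$. For $n\geq3$, both $4\nu$ and $2\nu+(n-1)^2$ exceed $n^2-2$. The double covering $Z\to\mathbb P^1$ has a positive even number of branch points. Hence it has exactly two, $Z\simeq\mathbb P^1$, and no $n$-cycle occurs. By Step 2 the total ramification of $Y\to Z$ is at most $2(n-2)+2=2n-2$. Therefore $Y\simeq\mathbb P^1$.

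An element $-\pi\in W$ with $\pi(1)=1$ induces an involution $\iota$ of $Y$. It covers the involution of $Z$ and takes $y$ to $y^{-1}$. The four points $P_1,P_2,\iota P_1,\iota P_2$ are distinct. Take functions $A,B$ with divisors $P_1-\iota P_1$ and $P_2-\iota P_2$. They are related by a M\"obius transformation with four nonzero coefficients. After rescaling, it reads
\begin{equation}\label{e5.1}
1+A+B+\kappa AB=0,\qquad\kappa\neq0,1 .
\end{equation}
Comparing divisors, we see that $A^rB^s$ is a coordinate on $Z$ and that $y$ is proportional to $B/A$. The involution $\iota$ inverts $A$ and $B$ up to constant factors and preserves \eqref{e5.1}. So it is given by $A\mapsto1/(\kappa A)$, $B\mapsto1/(\kappa B)$. Hence $E=A^{-r}B^{-s}+\kappa^nA^rB^s$, up to an affine transformation.

\emph{Step 4: the variable $x$.}
In both cases $A_i^rB_i^s$ does not depend on $i$, and
\[
\frac{A_jB_i}{A_iB_j}=\frac{y_i}{y_j}=x_{ij}^n .
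\]
It follows that
\[
A_j=\eta_{ij}\,x_{ij}^s\,A_i,\qquad B_j=\eta_{ij}\,x_{ij}^{-r}B_i,
\]
where the $\eta_{ij}$ are $n$-th roots of $1$ and $\eta_{ij}\eta_{jk}=\eta_{ik}$. If $i,j\leq r$, then at $v$ the ratio $B_j/B_i$ takes the value $1$, and $x_{ij}$ takes as its value a power of $\zeta^s$, which is an $r$-th root of $1$. So $\eta_{ij}=1$. Similarly $\eta_{ij}=1$ for $i,j>r$.

The condition $\eta_{ij}=1$ is a $W_0$-invariant equivalence relation on the indices, so its classes have equal size. As $r\neq s$, there is only one class. Thus $(A_1,B_1)$ solves \eqref{e1.3} with $x=x_{12}$, and $E=E_{r,s,\kappa}$ up to an affine transformation.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th1.2} and \ref{th1.3}]
By Proposition \ref{prop2.2}, $\fs$ is abelian and isomorphic to $U$, and the order of $g\in\fs$, if positive, equals the degree of $\om_g$. So Theorem \ref{th1.2} follows from the description of $U$.

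If $\cR\neq\emptyset$, we have type (iv) by Propositions \ref{prop4.5} and \ref{prop5.1}, since an affine transformation of $E$ does not change the span of the $\theta_k$.

Let $\cR=\emptyset$, so that all components of $D$ are trivial. If $D$ contains $x=c$ or $y=c$, then $c\in M$ and $\theta(1)=0$ for all $\theta\in U$. If $D$ contains $xy=c$, then
\begin{equation}\label{e5.2}
\theta(x)+\theta(c/x)=\theta(c)\qquad\text{for all }\theta\in U .
\end{equation}
Condition \eqref{e5.2} implies $\theta(1)=0$. It determines $c$ modulo $M$, and $c\in M$ if and only if $U$ is odd. Now Proposition \ref{prop3.3} gives the following.

If $U$ is odd, it consists of all odd polynomials in $x^{\pm q}$. This is type (iv) with $E=E_{1,1,0}=x+2+x^{-1}$. If $U$ is not odd and $D$ has a component $xy=c$, then $U$ consists of all $\theta\in\CC[x^{\pm q}]$ satisfying \eqref{e5.2}, which is type (iii). If $U$ is not odd, and $D$ is nonempty but has no such component, we get type (ii).

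Finally, if $U$ is not odd and $D=\emptyset$, then $U=\CC[x,x^{-1}]$. By Proposition \ref{prop2.2}(b), the symmetry with dispersion law $1$ is a function $g(u)=u+O(u^2)$. A holomorphic change of the variable $u$ brings $g(u)\frac{\ptl}{\ptl u}$ to $u\frac{\ptl}{\ptl u}$. Then $f$ is homogeneous of degree $1$, hence linear.
\end{proof}

\begin{examples}\label{ex5.2}
In (a)--(c) we take $u=1$ as the origin.
\begin{enumerate}
\item[(a)] The Burgers chain $\frac{du}{dt}=u(u_1-u)+1-u/u_{-1}$, linearized by $u=\psi_1/\psi$, has type (ii).
\item[(b)] For $c\neq0,1$ put $w=\sqrt{u_1-cu}$. The equation $\frac{du}{dt}=ww_{-1}-(1-c)u$ is linear in terms of $w$, and has the symmetry $(S+c)(ww_{-2})-(1-c^2)u$. It has type (iii).
\item[(c)] For the lattice $\frac{du}{dt}=u(u_2+u_1-u_{-1}-u_{-2})$, the nontrivial components of $D$ are $xy+x+1=0$ and $xy+y+1=0$. The root system $A_2$ is the orbit of $x$ under the group generated by $x\mapsto x^{-1}$ and $x\mapsto-1-x$, and $E=(x^2+x+1)^3/(x^2(x+1)^2)$.
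\item[(d)] Solving \eqref{e1.3} at $x=\infty$, we get $E_{1,s,\kappa}=\pm x^s\frac{x-\kappa}{x-1}+O(1)$. So
\[
\pm\theta_1=x^s-x^{-s}+(1-\kappa)\sum_{j=1}^{s-1}(x^j-x^{-j}).
\]
For $\kappa=0$ this is the dispersion law of the Bogoyavlensky lattice $\frac{du}{dt}=u\sum_{j=1}^s(u_j-u_{-j})$ at $u=1$. For $\kappa\neq0$ it is, up to a factor, that of the lattice
\[
\frac{du}{dt}=u^2(u_1\cdots u_s-u_{-1}\cdots u_{-s})-u(u_1\cdots u_{s-1}-u_{-1}\cdots u_{1-s})
\]
of \cite{AP11} at $u=\kappa^{-1/2}$.
\end{enumerate}
\end{examples}

\section{Integrable Hamiltonian difference equations}

For $\rho\in\V$ put
\[
\frac{\delta\rho}{\delta u}=\sum_nS^{-n}\frac{\ptl\rho}{\ptl u_n},\qquad Y_\rho=H(S)\frac{\delta\rho}{\delta u}.
\]
The bracket on $\bar\V$ is $\{\int\rho,\int\rho'\}=\int X_{Y_\rho}\rho'$, and $\int\rho\mapsto Y_\rho$ is a homomorphism of Lie algebras \cite[Section 4]{DSKVW20}.

Let $K(x)=\sum_kH_k(0)x^k$. It is odd because $H(S)$ is skewadjoint, and its extreme exponents are $\pm N$. As $K(1)=0$, every $Y_\rho$ vanishes at $0$. In particular, the flow of any integral of motion lies in $\fs$. If the lowest term of $\xi\in\widehat\V$ has degree $k$, then the lowest term of $H(S)\xi$ has the symbol $K(x_1\cdots x_k)\xi^{(k)}$. So $H(S)$ is injective on $\widehat\V$.

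We also have
\[
\Big(\frac{\delta\rho}{\delta u}\Big)^{(k)}=\rho^{(k+1)}(x_1,\dots,x_{k+1}),\qquad x_{k+1}=(x_1\cdots x_k)^{-1}.
\]
Hence a Laurent polynomial in $x_1,\dots,x_k$ is the symbol of a variational derivative if and only if it is invariant under the permutations of $x_1,\dots,x_{k+1}$.

\begin{proof}[Proof of Theorem \ref{th1.4}]
For $\rho=u^2/2$ we have $[f,Y_\rho]=Y_{uf}$. Comparing linear terms, we get $K(x)\big(\om(x)+\om(x^{-1})\big)=0$. So $\om$ is odd.

By Theorem \ref{th1.3}, the odd elements of $U$ form an infinite-dimensional space. This is clear for types (i), (ii) and (iv). For type (iii), the oddness of $\om$ and \eqref{e5.2} give $c^m=1$, so $U$ contains all the $x^{km}-x^{-km}$. The odd elements divisible by $K$ form a subspace of finite codimension. Let $g\in\fs$ have its dispersion law in this subspace, so that $\om_g=KQ$ with $Q(x^{-1})=Q(x)$. We show that $g$ is Hamiltonian.

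Start with $\rho=\frac12uQ(S)u$, for which $g-Y_\rho=O(u^2)$. Suppose that $\rho=O(u^2)$ is a polynomial with $g-Y_\rho=O(u^k)$, where $k\geq2$. Put $z=(g-Y_\rho)^{(k)}$ and $\eta=\frac{\delta}{\delta u}X_f\rho$. Then $\eta(0)=0$ and $[f,g-Y_\rho]=-H(S)\eta$. By \eqref{e2.3}, $\eta=O(u^k)$ and
\[
\frac{z}{K(x_1\cdots x_k)}=\frac{\eta^{(k)}}{G^\om_k}.
\]
Since $G_k^\om=-\sum_{i=1}^{k+1}\om(x_i)$, the right side is invariant under the permutations of $x_1,\dots,x_{k+1}$. The left side can have poles only along hypersurfaces $x_{k+1}=\mathrm{const}$. By invariance it has none. So it is the symbol of the variational derivative of a homogeneous polynomial of degree $k+1$. Adding this polynomial to $\rho$, we obtain $g-Y_\rho=O(u^{k+1})$.

By induction, $g=H(S)\xi$ for some $\xi\in\widehat\V$ whose homogeneous parts are variational derivatives. Choose $R\geq N$ such that $g$ and the $H_j$ depend only on the $u_n$ with $|n|\leq R$. By induction on $k$, the equation $H(S)\xi=g$ shows that the exponents of each variable in $K(x_1\cdots x_k)\xi^{(k)}$ lie in $[-R,R]$, and hence those in $\xi^{(k)}$ lie in $[N-R,R-N]$. Since $H_N(0)\neq0$, Lemma \ref{lem2.1} applies to the vector $(S^{-N}\xi,\dots,S^{N-1}\xi)$, so $\xi\in\V$. Therefore $g=Y_{\rho_g}$, where $\rho_g=\int_0^1u\,\xi(tu)\,dt\in\V$ and $\rho_g=O(u^2)$.

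It remains to check involutivity. Let $\rho$ be $h$ or one of the $\rho_{g'}$, and put $\psi=X_{Y_\rho}\rho_g$. Then $\psi=O(u^2)$, and $Y_\psi=[Y_\rho,g]=0$ because $\fs$ is abelian. Hence $\frac{\delta\psi}{\delta u}=0$. Modulo $(S-1)\V$ we have
\[
\psi\equiv\int_0^1u\,\frac{\delta\psi}{\delta u}(tu)\,dt=0 .
\]
So $\int h$ and the $\int\rho_g$ span an abelian subalgebra of $\bar\V$. It is infinite-dimensional, since the flows $g$ span an infinite-dimensional space.
\end{proof}

\end{document}
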